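\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\zhu}{Zhu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
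\newcommand{\mm}{\mathsf{m}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\oq}{\overline{q}}
\newcommand{\vac}{\left|0\right>}
\newcommand{\slmat}{\left(\begin{smallmatrix}{\sf a} & {\sf b} \\ {\sf c} & {\sf d} \end{smallmatrix}\right)}

\title{Modular Invariance with Continuous Spectrum for Vertex Operator Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We extend Van Ekeren's modular invariance theorem for twisted modules to vertex operator superalgebras that are neither rational nor $C_2$-cofinite, and that may have continuous families of modules. Finite sums of trace functions must then be replaced by integrals. For every strongly finitely generated $V$ we prove that each modular transform of a supertrace function agrees, to all orders in $q$, with an integral of generalized trace functions. We prove that the integral converges, and that equality holds on the upper half plane, when the $C_2$-algebra is finite over $\C[\om]$. The same holds under a weaker condition, which is met by Heisenberg algebras, universal affine vertex algebras and principal $W$-algebras of any rank.
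\end{abstract}

\section{Introduction}

Zhu \cite{Zhu} proved that the trace functions of a rational $C_2$-cofinite vertex operator algebra span a finite dimensional representation of $SL_2(\Z)$. Dong, Li and Mason \cite{DLM} extended this to twisted modules, and Dong and Zhao \cite{DZ} to superalgebras. Van Ekeren \cite{vE} treated vertex operator superalgebras (VOSAs) with rational conformal weights. The main result of this paper, Theorem \ref{main}, generalizes his theorem, which we now recall.

Let $V$ be a VOSA whose conformal weights are rational and bounded below, with finite dimensional weight spaces. Let $\om$ be its Virasoro vector, $\cc$ its central charge, and $V = \oplus_k V_{[k]}$ Zhu's second grading. The quotient $R_V = V/V_{(-2)}V$ is a supercommutative algebra, and $V$ is $C_2$-cofinite if $\dim R_V < \infty$. Let $G$ be a finite group of automorphisms of $V$. For commuting $g, h \in G$ and $A = \slmat \in SL_2(\Z)$ put $(g,h)A = (g^{\sf a}h^{\sf c}, g^{\sf b}h^{\sf d})$. Let $\HH$ be the upper half plane and $q = e^{2\pi i\tau}$.

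Let $M$ be an $h$-invariant irreducible positive energy $g$-twisted module. Thus there is an even or odd invertible map $\gamma$ with $\gamma^{-1}u_n\gamma = h(u)_n$. Put $\Phi_M = \gamma\sigma_M$ if $\gamma$ is even and $\Phi_M = \gamma$ if $\gamma$ is odd, where $\sigma_M$ is the parity operator. The supertrace function of $M$ is
\[
S_M(u,\tau) = \tr_M u_0 \Phi_M q^{L_0 - \cc/24}.
\]
For the modules called {\sf Type II} in \cite{vE}, $\gamma$ can be given either parity, and one takes the parity for which $S_M \neq 0$. This accounts for the odd traces of that paper.

\begin{thm}[Van Ekeren] \label{vEthm}
Suppose $V$ is $C_2$-cofinite and $g$-rational for all $g \in G$. Then $S_M$ converges on $\HH$. For $u \in V_{[k]}$ the function $({\sf c}\tau+{\sf d})^{-k}S_M(u,A\tau)$ is a linear combination of the finitely many supertrace functions $S_{M'}(u,\tau)$ attached to $(g,h)A$.
\end{thm}

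Both hypotheses have been relaxed for untwisted modules over vertex operator algebras. Miyamoto \cite{Miy} removed rationality by adjoining pseudo-traces. Huang \cite{Huang} extended this to intertwining operators, and Gui and Zhang \cite{GZ} identified the conformal blocks with symmetric functionals on an algebra of modes. Arakawa and Kawasetsu \cite{AK} obtained modular differential equations for quasi-lisse algebras; see also \cite{SYZ}. Arakawa, Van Ekeren and Li \cite{AvEL} proved a charged form of Zhu's theorem for a large class of these. Most recently Liu \cite[Theorem A.1]{Liu} proved Zhu's theorem for strongly finitely generated algebras of CFT type with semisimple Zhu algebra.

In these theorems the invariant space is finite dimensional. That fails already for the free boson, where
\begin{equation} \label{boson}
\frac{1}{\eta(-1/\tau)} = \int_\R \frac{q^{p^2/2}}{\eta(\tau)}\,dp.
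\end{equation}
Formulas of this kind, with a finite sum added to the integral, have been derived from explicit characters for superconformal algebras \cite{ET}, for certain $W$-superalgebras \cite{AC} and for the singlet algebras \cite{CM}. They underlie the approach of Creutzig and Ridout to logarithmic conformal field theory \cite{CR}. We obtain such formulas for all one point functions, without using character formulas.

As in \cite{Miy} and \cite{GZ}, the notion of trace has to be widened. A \emph{$(g,h)$-supertrace} $T$ assigns a number $T_r(a)$ to each degree preserving polynomial $a$ in the modes and each level $r \geq 0$. This number depends only on the action of $a$ at level $r$ of graded $g$-twisted modules, and it has the cyclic property of $\tr_{M_r} a\Phi_M$ (Definition \ref{stdef}). We say $T$ has \emph{weight} $s$, or \emph{generalized weight} $s$, if $L_0 - \cc/24 - s - r$ is zero, or locally nilpotent, under $T_r$. Its \emph{trace function} is then the formal series
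\[
S_T(u,\tau) = \sum_r T_r\left(u_0 q^{L_0-\cc/24}\right),
\]
whose $r^\text{th}$ term lies in $q^{s+r}\C[\tau]$. The functions $S_M$ are examples.

Put $\rho(\tau) = (1+|\tau|^2)/\im\tau$. We call a linear map $u \mapsto S(u,\tau)$ from $V$ to holomorphic functions on $\HH$ \emph{tempered} if $|S(u,\tau)| \leq C_u e^{a\rho(\tau)}$, with $a$ independent of $u$.

\begin{thm}[Main Theorem] \label{main}
Let $V$ be a VOSA such that $R_V$ is a finitely generated algebra. Let $g,h \in G$ commute, let $M$ be an $h$-invariant irreducible positive energy $g$-twisted module, let $A \in SL_2(\Z)$, and put $(g',h') = (g,h)A$.
\begin{enumerate}[(a)]
\item $S_M$ converges on $\HH$ and is tempered.

\item There are $b > 0$, a positive measure $\nu$ on the half plane $\re s \geq -b$, and $(g',h')$-supertraces $T^s$ of generalized weight $s$, such that for all $k$ and all $u \in V_{[k]}$
\begin{equation} \label{mainformula}
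({\sf c}\tau+{\sf d})^{-k}S_M(u,A\tau) \sim \int S_{T^s}(u,\tau)\,d\nu(s).
\end{equation}
This means that each term of the series $S_{T^s}$ is absolutely integrable, and that for every $m$ the integrals of the terms with $r < m$ add up to the left hand side with error $O(|q|^{m-b})$, as $\tau \to i\infty$ in any vertical strip.

\item Suppose $R_V$ is a finite module over $\C[\om]$, or more generally that $(g',h')$ satisfies condition {\rm (F)} of Definition \ref{Fdef}. Then the data in (b) can be chosen so that each $S_{T^s}$ converges on $\HH$, the integral converges absolutely and locally uniformly, and (\ref{mainformula}) is an equality on $\HH$. Moreover $\nu$ has finitely many atoms, and $T^s$ has weight $s$ when $s$ is not an atom.

\item Suppose $R_V$ is finite over $\C[\om]$ and $\zhu_{g'}(V)/(\om - t)$ is semisimple for all but countably many $t \in \C$. Then in (c) we may also arrange that, away from the atoms, $S_{T^s}$ is a $q$-adically convergent linear combination of supertrace functions $S_{M'}$ of irreducible modules.
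\end{enumerate}
Parts (b)--(d) remain true with any tempered conformal block in place of $S_M$.
\end{thm}

The measure $\nu$ and the $T^s$ do not depend on $u$. The hypothesis on $R_V$ holds whenever $V$ is strongly finitely generated.

The last sentence of the theorem gives an invariant space. Let $\II(g,h)$ be the space of tempered maps that are integrals of convergent trace functions, as in (c). If (F) holds for all commuting pairs, then $\II(g,h)$ contains every $S_M$ and
\begin{equation} \label{invariance}
A : \II(g,h) \rightarrow \II((g,h)A).
\end{equation}
Under the hypotheses of Theorem \ref{vEthm} the space $\II(g,h)$ is the span of the $S_M$, so that theorem is a special case. Part (c) also covers every $C_2$-cofinite VOSA, and the algebras of Section \ref{examples}, which have continuous families of modules.

One would like (\ref{mainformula}) to be a convergent identity without condition (F). We have not proved this. It does not follow formally from (b), because $1/\Gamma(1-2\pi i\tau)$ is tempered and vanishes to all orders in $q$. In particular our theorem does not reprove Liu's for algebras that fail (F).

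Section \ref{definitions} contains the definitions. In Section \ref{growth} we bound the growth of $S_M$. In Section \ref{traces} we show that the formal conformal blocks are exactly the trace functions. Section \ref{laplace} treats tempered functions as Laplace transforms, and in Section \ref{expand} we use this to replace the Frobenius expansion in Zhu's argument. In Section \ref{converge} we prove convergence, using the fact that the differential operators on a modular curve form a hereditary ring. Section \ref{examples} gives examples.

\section{Basic definitions} \label{definitions}

We follow the conventions of \cite{vE}. Vectors are taken to be homogeneous for parity and weight, and to be eigenvectors of $g$ and $h$, whenever a formula requires it. The conformal weight of $u$ is $\D_u$, and $p(u,v) = (-1)^{p(u)p(v)}$. The eigenvalues of $g$ and $h$ on $u$ are $\mu(u) = e^{2\pi i\eps_u}$, with $-1 < \eps_u \leq 0$, and $\la(u)$. We call $u$ \emph{fixed} if both equal $1$. Throughout, $R_V$ is finitely generated.

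\begin{lemma} \label{C1}
The weights of $V$ lie in $\frac1K\Z$ for some integer $K \geq 1$. For all large $k$ the space $V_k$ is spanned by vectors $L_{-1}u$ and $u_{(-1)}v$, where $u$ and $v$ have positive weight.
\end{lemma}

\begin{proof}
We use Li's decreasing filtration \cite[Sections 2--4]{Li}. The associated graded space is a supercommutative differential algebra generated by $R_V$. Its product is induced by $u_{(-1)}v$ and its derivation $\partial$ by $L_{-1}$. The filtration is finite on each $V_k$, because the weights are bounded below. (The proofs in \cite{Li} need no change for superalgebras or for rational weights.) So it is enough to prove the lemma for $\gr V$.

That algebra is spanned by monomials in the $\partial^j x$, with $x$ in a finite set. This gives $K$. Choose an integer $i$ such that all weights exceed $-i$. A nonzero monomial of large weight $k$ can be written $\partial^j x \cdot y$ with $\D_x + j > 0$. If $\D_y > 0$ it has the required form. Otherwise $\D_x + j \geq k$. Modulo the image of $\partial$ the monomial then equals $\pm\partial^{j-i}x\cdot\partial^i y$, and both factors have positive weight.
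\end{proof}

Put
\[
N = 12K|G|, \qquad \LL = \tfrac1N\Z_{\geq 0}, \qquad \oq = q^{1/N}, \qquad \theta = q\frac{d}{dq}.
\]
Let $\RR$ be the ring of power series in $\oq$ that converge for $|\oq| < 1$.

On a $g$-twisted module the modes $u_n$ are indexed by $n \in \eps_u + \Z$, and we set $u_n = 0$ for other $n$. They satisfy $\vac_n = \delta_{n,0}$ and the Borcherds identity
\begin{equation} \label{bor}
\sum_{j \geq 0}\binom{m+\D_u-1}{j}(u_{(n+j)}v)_{m+k}
= \sum_{j\geq0}(-1)^j\binom nj\left[u_{m+n-j}v_{k+j-n} - p(u,v)(-1)^n v_{k-j}u_{m+j}\right]
\end{equation}
for $n \in \Z$, $m \in \eps_u+\Z$ and $k \in \eps_v+\Z$. We call a module \emph{graded} if $M = \oplus_{r\in\LL}M_r$ with $u_nM_r \subseteq M_{r-n}$. A \emph{positive energy} module is a graded module with finite dimensional pieces. If it is irreducible we take $M_0 \neq 0$. Then $L_0 - \cc/24$ acts on $M_r$ as $s_M + r$ for some $s_M \in \C$. The map $M \mapsto M_0$ matches irreducible modules with irreducible modules over the Zhu algebra $\zhu_g(V)$ \cite{DK}, \cite[Theorem 6.2]{vE}.

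Let $\UU$ be the free associative superalgebra on the symbols $u_n$, linear in $u$. The \emph{index} of a monomial $u^1_{n_1}\cdots u^k_{n_k}$ is $n_1 + \cdots + n_k$. The next lemma is standard, but we shall need its proof.

\begin{lemma} \label{single}
Let $r \in \LL$ and let $a$ be a monomial of index $n$. There is $w \in V$, of the same parity as $a$, such that $a = w_n$ on $M_r$ for every graded module $M$.
\end{lemma}

\begin{proof}
Working from the right, it is enough to treat $a = u_lv_{l'}$. In (\ref{bor}) take $m > r$, $n = l-m$ and $k = l'+n$. Modes of index greater than $r$ kill $M_r$. Hence $\sum_j(-1)^j\binom{l-m}{j}u_{l-j}v_{l'+j}$ acts on $M_r$ as a single mode, and its terms with $l'+j > r$ act as zero. The claim follows by descending induction on $l'$.
\end{proof}

Zhu's second VOSA structure is
\[
Y[u,z] = e^{2\pi i\D_uz}Y(u,e^{2\pi iz}-1) = \sum_n u_{([n])}z^{-n-1},
\]
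with Virasoro field $L[z] = \sum_n L_{[n]}z^{-n-2}$ and weight spaces $V_{[k]}$. We have $\oplus_{j\leq k}V_{[j]} = \oplus_{j\leq k}V_j$, and $u_{([n])}v = (2\pi i)^{-n-1}u_{(n)}v$ modulo vectors of lower weight.

For $\mu = e^{2\pi i\eps}$ with $-1 < \eps \leq 0$, and $\xi = e^{2\pi iz}$, let
\begin{equation} \label{Pdef}
P^{\mu,\la}(z) = 2\pi i\sum_{n\in\eps+\Z}\frac{\xi^n}{1-\la q^n} = -z^{-1} + \sum_{j\geq0}P_j^{\mu,\la}(q)z^j.
\end{equation}
The term $n = 0$ is omitted if $\la = 1$. The sum is expanded in nonnegative powers of $q$, and $\sum_{n>0}\xi^n$ is read as $\xi^{1+\eps}/(1-\xi)$. For $(\mu,\la) \neq (1,1)$ the coefficient $P_j^{\mu,\la}$ is a holomorphic modular form of weight $j+1$ on the principal congruence subgroup $\Gamma(N)$. Also $\partial_zP^{1,1} = \wp + G_2$. See \cite[Section 3]{vE}.

\begin{defn}[{\cite[Section 4]{vE}}]
A \emph{conformal block} for $(g,h)$ is a linear map $S$ from $V$ to holomorphic functions on $\HH$ with the following properties, for all $v \in V$.
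\begin{description}
\item[B1] If $u$ is not fixed then $S(u) = 0$ and $\res_z P^{\mu(u),\la(u)}(z)S(Y[u,z]v) = 0$.
\item[B2] If $u$ is fixed then $S(u_{([0])}v) = 0$ and $\res_z\wp(z)S(Y[u,z]v) = 0$.
\item[B3] $(2\pi i)^2\theta S(v) = -\res_zP^{1,1}(z)S(L[z]v)$.
\end{description}
A \emph{formal block of exponent $s$} is a linear map from $V$ to $\FF_s = q^s\C[\tau][[\oq]]$ with the same properties.
\end{defn}

Each of these equations has finitely many terms, with coefficients in $\RR$. Given {\bf B2}, equation {\bf B3} for $v \in V_{[k]}$ is equivalent to
\begin{equation} \label{serre}
(2\pi i)^2\eta^{2k}\,\theta\left(\eta^{-2k}S(v)\right) = S(L_{[-2]}v) - \sum_{j\geq2}G_{2j}S(L_{[2j-2]}v).
\end{equation}

A holomorphic function $f$ on $\HH$ has \emph{type $a$} if $|f| \leq Ce^{a\rho}$, and is \emph{tempered} if it has some type. Tempered functions form a ring, which is stable under $\theta$ by Cauchy's estimate. It contains $\tau$, all $q^s$, all holomorphic modular forms and all real powers of $\eta$.

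\begin{prop} \label{action}
Let $S$ be a tempered conformal block for $(g,h)$. Define $[S\cdot A](u,\tau) = ({\sf c}\tau+{\sf d})^{-k}S(u,A\tau)$ for $u \in V_{[k]}$. Then $S\cdot A$ is a tempered conformal block for $(g,h)A$.
\end{prop}

\begin{proof}
It is a conformal block by \cite[Theorem 4.1]{vE}, whose proof uses $C_2$-cofiniteness only for the existence of $K$. We have $\rho(A\tau) = (|{\sf a}\tau+{\sf b}|^2 + |{\sf c}\tau+{\sf d}|^2)/\im\tau$. This and $|{\sf c}\tau+{\sf d}|^{\pm1}$ are bounded by constant multiples of $\rho(\tau)$, so $S \cdot A$ is tempered.
\end{proof}

\section{Growth of supertrace functions} \label{growth}

The argument of this section is a quantitative form of the spanning set theorem of Karel and Li \cite{KL}. For convergence in the untwisted case of CFT type see also \cite{Liu}.

\begin{prop} \label{tempered}
Let $M$ be an $h$-invariant irreducible positive energy $g$-twisted module. Then $S_M$ converges on $\HH$ and is tempered.
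\end{prop}

\begin{proof}
Choose $k_0$ so that Lemma \ref{C1} applies for $k > k_0$, and let $X$ be an ordered homogeneous basis of $\oplus_{k\leq k_0}V_k$. Put $d(v) = \max(K\D_v,1)$. Then
\begin{equation} \label{drop}
d(u_{(j)}v) \leq d(u)+d(v)-1 \quad\text{for } j \geq 0.
\end{equation}
A \emph{word} is a monomial $x^1_{m_1}\cdots x^t_{m_t}$ with $x^i \in X$, and its \emph{degree} is $\sum_i d(x^i)$. Fix $n \in \LL$. A word applied to $M_l$ is \emph{bounded} if every level that it passes through lies in $[0,n]$.

\emph{Step 1.} For each $v$ there is $\beta_v$, independent of $n$, with the following property. If $0 \leq l,l' \leq n$, then $v_{l-l'} : M_l \to M_{l'}$ is a linear combination of bounded words of degree at most $d(v)$, whose coefficients have absolute sum at most $(n+2)^{\beta_v}$.

We use induction on $\D_v$. The claim is clear for $\D_v \leq k_0$. For $v = L_{-1}u$ it follows from $v_m = -(m+\D_u)u_m$. Let $v = u_{(-1)}u'$ with $u,u'$ of positive weight, so that $d(v) = d(u)+d(u')$. Choose $m \in \eps_u+\Z$ with $0 \leq m < 1$, and put $k = l-l'-m$. By (\ref{bor}), $v_{l-l'}$ equals
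\[
\sum_{j\geq0}\left[u_{m-1-j}u'_{k+j+1} + p(u,u')u'_{k-j}u_{m+j}\right]
\]
plus a fixed combination of modes of vectors of lower weight. The intermediate levels in this sum are $l'+m-1-j$ and $l-m-j$. They are at most $n$, and at most $2(n+1)$ of them are nonnegative. The claim follows.

\emph{Step 2.} Call a word \emph{ordered} if $m_1 \leq\cdots\leq m_t < 0$, ties being broken by the order of $X$, and $\sum_i m_i = -n$. These words correspond to partitions of $Nn$ in at most $|X|$ colours. So there is $C$, independent of $n$, such that there are at most $e^{C\sqrt n}$ of them and each has degree at most $Cn$.

Fix a basis $\{w_j\}$ of $M_0$. Let $C_0 \geq 1$ bound the absolute column sums of the matrices of the $x_0$, $x \in X$, in this basis. By Step 1, (\ref{drop}) and the commutator formula, there is $\beta$ with the following property. Transposing two adjacent letters of a bounded word of degree $d$ changes it, up to sign, by a combination of bounded words of degree at most $d-1$, with absolute coefficient sum at most $(n+2)^\beta$.

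Given $d_{\max}$, put $R = 2d_{\max}^2(n+2)^\beta + 2C_0$. Let $B \subseteq M_n$ be the absolutely convex hull of the vectors $R^{-\deg W}Ww_j$, with $W$ ordered. We claim that
\begin{equation} \label{straight}
Ww_j \in 2R^dB \quad\text{for every bounded word $W : M_0 \to M_n$ of degree $d \leq d_{\max}$.}
\end{equation}
We use induction on $d$. Sort $W$ by at most $d^2$ transpositions of adjacent letters that are out of order. Such a transposition does not raise the intermediate level, so the word stays bounded or becomes zero. The commutator terms contribute an element of $2d^2(n+2)^\beta R^{d-1}B \subseteq R^dB$. The sorted word, if nonzero, is either ordered or ends in a zero mode. In the first case it contributes an element of $R^dB$. In the second it contributes an element of $2C_0R^{d-1}B \subseteq R^dB$. This proves (\ref{straight}).

\emph{Step 3.} By Lemma \ref{single} and irreducibility, $M_n$ is spanned by the vectors $v_{-n}w_j$. Since $d_{\max}$ was arbitrary, Steps 1 and 2 show that $B$ spans $M_n$. Thus $\dim M_n \leq e^{C\sqrt n}\dim M_0$, and $B$ is the unit ball of a norm on $M_n$.

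Now fix $u$ and take $d_{\max} = Cn + d(u)$. Step 1 and (\ref{straight}) give $u_0B \subseteq 2(n+2)^{\beta_u}R^{d(u)}B$. So the eigenvalues of $u_0$ on $M_n$ are bounded by a polynomial in $n$.

The even operator $\Phi_M^{2N}$ commutes with all modes, so it is a scalar, which we may take to be $1$. Then $(u_0\Phi_M)^{2N}$ is a root of unity times $u_0^{2N}$. Hence $u_0\Phi_M$ has the same spectral radius as $u_0$, and
\[
|\tr_{M_n}u_0\Phi_M| \leq C_ue^{2C\sqrt n},
\]
with $C$ independent of $u$. Put $y = \im\tau$. Since $2C\sqrt n \leq \pi ny + C^2/\pi y$, we obtain
\[
|S_M(u,\tau)| \leq C_u\,e^{2\pi|s_M||\tau|}\,e^{C^2/\pi y}\left(1 + N/\pi y\right).
\]
Both $|\tau|$ and $1/y$ are at most $\rho(\tau)$, so the proposition follows.
\end{proof}

\section{Supertraces and formal blocks} \label{traces}

\begin{defn} \label{stdef}
A \emph{$(g,h)$-supertrace} is a family $T = (T_r)_{r\in\frac1N\Z}$ of linear functions on the index zero part of $\UU$, with $T_r = 0$ for $r < 0$, satisfying the following.
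\begin{description}
\item[T1] $T_r(a) = 0$ if $a$ acts as zero on $M_r$ for every graded $g$-twisted module $M$.
\item[T2] $T_r(u_na) = \la(u)^{-1}p(u,a)\,T_{r+n}(au_n)$ for every monomial $a$ of index $-n$.
\end{description}
Put $\Lambda_r = L_0 - \cc/24 - s - r$. We say $T$ has \emph{weight $s$} if $T_r(a\Lambda_r) = 0$ for all $a$ and $r$. It has \emph{generalized weight $s$} if, for each $a$ and $r$, $T_r(a\Lambda_r^j) = 0$ for all large $j$. Its \emph{trace function} is then
\[
S_T(u,\tau) = \sum_{r\in\LL}\sum_{j\geq0}\frac{(2\pi i\tau)^j}{j!}\,T_r(u_0\Lambda_r^j)\,q^{s+r} \in \FF_s.
\]
\end{defn}

For example $T_r(a) = \tr_{M_r}a\Phi_M$ is a supertrace of weight $s_M$, with trace function $S_M$. In general $T_0$ is an $h$-supersymmetric function on $\zhu_g(V)$ in the sense of \cite[Section 7]{vE}.

For $C_2$-cofinite vertex operator algebras, results like the next one are found in \cite{Miy}, \cite{Huang} and \cite{GZ}. We give a direct proof that needs no finiteness.

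\begin{prop} \label{formal}
The map $T \mapsto S_T$ is a bijection from the $(g,h)$-supertraces of generalized weight $s$ to the formal blocks of exponent $s$. The series $S_T$ is free of powers of $\tau$ exactly when $T$ has weight $s$.
\end{prop}

\begin{proof}
Let $T$ be any supertrace and put $F(u) = \sum_r T_r(u_0)q^r$. Then $F$ satisfies {\bf B1}, {\bf B2} and
\begin{equation} \label{Lzero}
-\res_zP^{1,1}(z)F(L[z]v) = (2\pi i)^2\sum_rT_r\left((L_0-\cc/24)v_0\right)q^r.
\end{equation}
This is the content of \cite[Propositions 8.3--8.5]{vE}. Their proofs use only (\ref{bor}) and the identities of \cite[Proposition 8.2]{vE}, and these hold by {\bf T1} and {\bf T2}. By Lemma \ref{single}, $F$ determines $T$.

Conversely let $F = \sum_rF_rq^r : V \to \C[[\oq]]$ satisfy {\bf B1} and {\bf B2}. In Steps 1--3 we show that $F$ comes from a supertrace. We may assume that $F$ vanishes on vectors of one parity.

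\emph{Step 1.} Fix $u,v$. Write $\la = \la(u)$, $P = P^{\mu(u),\la(u)}$ and $\phi(z) = F(Y[u,z]v)$. Applying {\bf B1} and {\bf B2} to the vectors $L_{[-1]}^ju$ gives $\res_wP^{(j)}(w)\phi(w) = 0$ for all $j \geq 1$, and also for $j = 0$ if $u$ is not fixed. It follows that
\begin{equation} \label{recursion}
\phi(z) = \kappa + \res_wP(w-z)\phi(w),
\end{equation}
where $P(w-z)$ is expanded in nonnegative powers of $w$, and $\kappa \in \C[[\oq]]$ vanishes unless $u$ is fixed. Indeed, write $P(w) = -w^{-1}+P_+(w)$. The term $(z-w)^{-1}$ produces the polar part of $\phi$. The $z^j$ coefficient of $\res_wP_+(w-z)\phi(w)$ is $\frac{(-1)^j}{j!}\res_wP_+^{(j)}(w)\phi(w)$, and for the values of $j$ above this equals $\res_ww^{-j-1}\phi(w)$.

Put $x = e^{2\pi iz}$. By (\ref{Pdef}) and (\ref{recursion}), $F_r(Y[u,z]v)$ is the expansion at $z = 0$ of a function
\[
f_r \in x^{-\eps_u}\C[x^{\pm1},(x-1)^{-1}].
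\]
Let $\sum_n\alpha_{r,n}x^{-n}$ and $\sum_n\beta_{r,n}x^{-n}$ be its expansions at $\infty$ and at $0$. Put $\alpha_n = \sum_r\alpha_{r,n}q^r$, $\beta_n = \sum_r\beta_{r,n}q^r$ and $c_n = 2\pi i\res_we^{2\pi inw}\phi(w)$. Then (\ref{Pdef}) gives $(1-\la q^n)\alpha_n = c_n$ and $\beta_n = \alpha_n - c_n$. This includes the case $n = 0$, $\la = 1$, where $c_0 = 0$. Therefore
\begin{equation} \label{kms}
\beta_{r+n,n} = \la\,\alpha_{r,n},
\end{equation}
where coefficients with negative first index are zero. In particular the exponents of $f_r$ are at most $r$ at $\infty$, and at least $-r$ at $0$.

\emph{Step 2.} Fix $r$ and put $x_i = e^{2\pi iz_i}$. By locality, for large even $\ell$ the product
\[
\prod_{i<j}(x_i-x_j)^\ell\cdot F_r\left(Y[u^1,z_1]\cdots Y[u^k,z_k]\vac\right)
\]
is a power series in the $z_i$, supersymmetric in the pairs $(u^i,z_i)$. Consider any of its coefficients with respect to $z_2,\ldots,z_k$. By Step 1 this is a combination of the powers $x_1^e$ with $e \in -\eps_{u^1}+\Z$ and $-r \leq e \leq r+\ell(k-1)$. By symmetry the same holds in each variable, so the product is a finite combination of monomials in the $x_i$.

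Dividing by $\prod(x_i-x_j)^\ell$ gives a supersymmetric function $f(u^1,x_1;\ldots;u^k,x_k)$. It is homogeneous of degree zero, because $F_r(L_{[-1]}V) = 0$. On setting the last variable equal to $1$ and using symmetry and homogeneity, we see that
\begin{equation} \label{ope}
f(\ldots;u,e^{2\pi iz}x;v,x;\ldots) = f(\ldots;Y[u,z]v,x;\ldots)
\end{equation}
as Laurent series in $z$. Define $T_r(u^1_{n_1}\cdots u^k_{n_k})$ to be the coefficient of $\prod_ix_i^{-n_i}$ in the expansion of $f$ for $|x_1| > \cdots > |x_k|$. It vanishes unless the index is zero, and $T_r(u_0) = F_r(u)$.

\emph{Step 3.} Apply the residue theorem in $x_i$ to
\[
(x_i/x_{i+1})^m(x_i/x_{i+1}-1)^nf\,\frac{dx_i}{x_i}
\]
on a thin annulus about $|x_i| = |x_{i+1}|$. By (\ref{ope}), the result says that (\ref{bor}) holds under $T_r$ at any position inside a monomial. The exponents of $f$ at $x_k = 0$ are at least $-r$, so $T_r(au_n) = 0$ for $n > r$. The proof of Lemma \ref{single} uses only these two facts. It therefore lets us replace any right factor of a monomial, under $T_r$, by a single mode. Hence $T_r(aa') = 0$ whenever $a'$ has index greater than $r$.

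It follows that $M = \UU/\{a' : T_r(\UU a') = 0\}$ is a graded $g$-twisted module, with the class of $1$ placed at level $r$. If $a$ acts as zero on this $M_r$ then $T_r(a) = 0$. This proves {\bf T1}.

For $a = v_{-n}$, axiom {\bf T2} is (\ref{kms}), because $T_r(u_nv_{-n}) = \alpha_{r,n}$ and $p(u,v)T_r(v_{-n}u_n) = \beta_{r,n}$. On both sides of {\bf T2} the monomial $a$ acts at level $r$. So the general case follows from {\bf T1} and Lemma \ref{single}.

\emph{Step 4.} Write a linear map $S : V \to \FF_s$ as $\sum_j\frac{(2\pi i\tau)^j}{j!}q^sF^j$. It satisfies {\bf B1} and {\bf B2} if and only if each $F^j$ does, that is, if and only if each $F^j$ comes from a supertrace $T^j$. By (\ref{Lzero}) and Lemma \ref{single}, {\bf B3} then says that $T_r^{j+1}(a) = T_r^j(a\Lambda_r)$ for all $a$, $r$ and $j$. Since $\Lambda_r u_n = u_n\Lambda_{r+n}$ on modules, the family $a \mapsto T_r(a\Lambda_r)$ is a supertrace whenever $T$ is. So $S$ is a formal block exactly when $S = S_{T^0}$ for a supertrace $T^0$ of generalized weight $s$. It is free of $\tau$ exactly when $T^1 = 0$.
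\end{proof}

Propositions \ref{tempered} and \ref{formal} show that $S_M$ is a tempered conformal block.

\begin{prop} \label{ordinary}
Let $T$ be a $(g,h)$-supertrace. Assume one of the following.
\begin{enumerate}[(i)]
\item $T$ has weight $s$, and $\zhu_g(V)/(\om-\cc/24-s-r)$ is finite dimensional and semisimple for all $r \in \LL$.
\item $T$ has generalized weight $s$, and $\zhu_g(V)$ is finite dimensional and semisimple.
\end{enumerate}
Then $S_T = \sum_Mc_MS_M$, where $M$ runs over the $h$-invariant irreducible positive energy modules with $s_M \in s+\LL$. Only finitely many $M$ contribute to each power of $q$.
\end{prop}

\begin{proof}
In either case $T_0$ is an $h$-supersymmetric function on the semisimple algebra $\zhu_g(V)/(\om-\cc/24-s)$. By \cite[Lemmas 7.1 and 7.5]{vE} it is a combination of the functions $\tr_{M_0}(\,\cdot\,\Phi_M)$ with $s_M = s$. Subtracting the corresponding $S_M$ from $S_T$ leaves a formal block of exponent $s+1/N$. By Proposition \ref{formal} this is again a trace function satisfying the same hypothesis, and we repeat.
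\end{proof}

\section{Laplace transforms} \label{laplace}

Here we write tempered functions as superpositions of the powers $q^s$. The methods are classical, in the spirit of the fundamental principle of Ehrenpreis \cite{Ehr}. For $b > 0$ let
\[
\Omega_b = \{s \in \C : \re s > (\im s)^2/b - b\}.
\]
Call a locally finite complex measure $\mm$ \emph{$b$-admissible} if its support has positive distance from $\C\setminus\Omega_b$, and $\int e^{-\eps\re s}d|\mm| < \infty$ for all $\eps > 0$. Let $\EE_b$ be the space of functions $\int q^s\,d\mm(s)$ with $\mm$ $b$-admissible.

These integrals converge absolutely and locally uniformly on $\HH$. They are $O(|q|^{-b})$ as $\tau \to i\infty$ in a vertical strip. The space $\EE_b$ is stable under $\theta$, which multiplies $\mm$ by $s$. It is also stable under multiplication by $\RR$, because $\Omega_b + r \subseteq \Omega_b$ for $r \geq 0$.

\begin{lemma} \label{represent}
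For each $a > 0$ there is $b$ such that every function of type $a$ lies in $\EE_b$.
\end{lemma}

\begin{proof}
Put $t = -2\pi i\tau$ and $\alpha = 2\pi a$. Then $q^s = e^{-ts}$, and a function of type $a$ satisfies $|f(t)| \leq C\exp(\alpha(1+|t|^2)/\re t)$. For $0 < \beta \leq 1$ and $m \in \R$, consider
\[
G_\beta(s) = \int f(t)e^{ts}\,dt \quad\text{along the ray } t = \beta + r(1+im),\ r \geq 0.
\]
On this ray $(1+|t|^2)/\re t \leq 2/\beta + r(1+m^2)$. So the integral converges when $\re s - m\im s + \alpha(1+m^2) < 0$. For given $s$ these $m$ form an interval, and by Cauchy's theorem the value does not depend on $m$. Thus $G_\beta$ is holomorphic in the region where
\[
\delta(s) = (\im s)^2/4\alpha - \alpha - \re s
\]
is positive. The choice $m = \im s/2\alpha$ gives
\begin{equation} \label{Gbound}
|G_\beta(s)| \leq C'\,\frac{1+|\im s|}{\delta(s)}\,e^{2\alpha/\beta+\beta\re s}.
\end{equation}
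For real $t > 1$, Laplace inversion gives $f(t) = \frac1{2\pi i}\int G_1(s)e^{-ts}ds$, as a principal value along $\re s = -\alpha-1$. By (\ref{Gbound}), the integrals over horizontal segments joining this line to the parabola $\Gamma = \{\delta = 1\}$ tend to zero. So we may integrate along $\Gamma$ instead.

This formula is valid only for $t > 1$, and we now modify it. For $k \geq 1$ put $\beta_k = k^{-1/2}$ and
\[
\Pi_k = \{s : \delta(s) \leq 1,\ k-1 \leq \re s+\alpha+1 \leq k\}.
\]
The function $G_{\beta_k}-G_1 = \int_{\beta_k}^1f(t)e^{ts}dt$ is entire, and is $O(e^{2\alpha\sqrt k+k})$ on $\Pi_k$. Add to our formula the vanishing integrals $\frac1{2\pi i}\oint_{\partial\Pi_k}(G_{\beta_k}-G_1)e^{-ts}ds$, oriented to agree with $\Gamma$. For $t > 1$ the sum converges absolutely.

We obtain $f(t) = \int e^{-ts}d\mm(s)$ for a measure $\mm$ on $\bigcup_k\partial\Pi_k$. Up to a factor of constant modulus, its density is $G_{\beta_k}$ on $\Gamma\cap\Pi_k$, and is $G_{\beta_k}-G_{\beta_{k+1}}$ on the segment $\Pi_k\cap\Pi_{k+1}$. Both are $O(e^{C''\sqrt k})$: the first by (\ref{Gbound}), and the second because it is an integral over $[\beta_{k+1},\beta_k]$. So $\mm$ is $b$-admissible for some $b$ depending only on $\alpha$. The formula holds for all $\re t > 0$ by analytic continuation.
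\end{proof}

\begin{lemma} \label{sweep}
Let $f \in \EE_b$ and let $\Sigma \subset \C$ be countable. Then $f$ is represented by a $b$-admissible measure without atoms whose support is disjoint from $\Sigma$. Consequently $\EE_b$ is a divisible $\C[\theta]$-module.
\end{lemma}

\begin{proof}
Let $\mm$ represent $f$, with support at distance more than $4\eps$ from $\C\setminus\Omega_b$. Partition $\C$ into squares $Q$ of side $\eps$. About the centre of each $Q$ choose a circle $C_Q$ that misses $\Sigma$, with radius between $\eps$ and $2\eps$. By Cauchy's formula
\[
\int_Qq^s\,d\mm(s) = \frac1{2\pi i}\oint_{C_Q}q^z\left(\int_Q\frac{d\mm(s)}{z-s}\right)dz.
\]
The right hand side defines a measure on $C_Q$ of total variation at most $4|\mm|(Q)$. The circles form a locally finite family, and the sum of these measures has the required properties.

For the last claim take $\Sigma = \{s_0\}$ and divide the new measure by $s-s_0$. This solves $(\theta-s_0)f_1 = f$ in $\EE_b$.
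\end{proof}

A function has many representing measures. The next lemma makes a choice that is compatible with $\theta$.

\begin{lemma} \label{disintegrate}
Let $E \subseteq \EE_b$ be a $\theta$-stable subspace of countable dimension. There are a positive measure $\nu$ on $\{\re s \geq -b\}$ and $\C[\theta]$-linear maps $e_s : E \to q^s\C[\tau]$ such that $f = \int e_s(f)\,d\nu(s)$ for all $f \in E$, with absolute convergence.
\end{lemma}

\begin{proof}
Write $E$ as the union of a chain $0 = E_0 \subseteq E_1 \subseteq \cdots$ of $\C[\theta]$-modules, in which each successive quotient is $\C[\theta]$ or $\C[\theta]/(\theta-s_0)$. Let $\Sigma$ be the countable set of those $s_0$ that occur.

Let $\mathcal X$ be the direct sum of the space of $b$-admissible measures with support disjoint from $\Sigma$, and the spaces $q^{s_0}\C[\tau]$ for $s_0 \in \Sigma$ with $\re s_0 \geq -b$. Let $\theta$ act on measures as multiplication by $s$. Then $\theta-s_0$ is surjective on $\mathcal X$ for every $s_0 \in \Sigma$. Integration and summation define a $\C[\theta]$-linear map $\mathcal L$ from $\mathcal X$ to functions on $\HH$.

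We construct a $\C[\theta]$-linear map $\iota : E \to \mathcal X$ with $\mathcal L\iota = \mathrm{id}$, by extending it from $E_j$ to $E_{j+1} = E_j + \C[\theta]f$. If the quotient is free, take for $\iota(f)$ a measure given by Lemma \ref{sweep}. Otherwise $(\theta-s_0)f = f' \in E_j$. Choose $\chi \in \mathcal X$ with $(\theta-s_0)\chi = \iota(f')$. Then $f - \mathcal L\chi = cq^{s_0}$ for some constant $c$. If $\re s_0 < -b$ then $c = 0$, by comparing growth along the imaginary axis. In either case put $\iota(f) = \chi + cq^{s_0}$.

Choose a finite positive measure $\nu'$ on $\Omega_b$ with $\nu'(\Sigma) = 0$, such that the measure components of all $\iota(f)$ are absolutely continuous with respect to it. Let $\nu$ be the sum of $\nu'$ and counting measure on $\{s_0 \in \Sigma : \re s_0 \geq -b\}$. For $s \in \Sigma$ let $e_s(f)$ be the component of $\iota(f)$ in $q^s\C[\tau]$. For other $s$ let it be $q^s$ times the density of $\iota(f)$ at $s$, where densities are chosen on a basis of $E$ and extended linearly. Then $e_s$ commutes with $\theta$ outside a single null set, on which we redefine it to be zero.
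\end{proof}

\section{Expanding a conformal block in trace functions} \label{expand}

In \cite{Zhu} and \cite{vE} a Fuchsian differential equation provides the $q$-expansion of a conformal block. In our setting there may be no such equation. We use an expansion with coefficients in $\EE_b$ instead.

\begin{thm} \label{asymptotic}
Let $S$ be a tempered conformal block for $(g,h)$. There are $b > 0$, a positive measure $\nu$ on $\{\re s \geq -b\}$, and $(g,h)$-supertraces $T^s$ of generalized weight $s$, such that for all $u \in V$ and $m \in \LL$
\[
S(u,\tau) - \sum_{r<m}\int T_r^s\left(u_0q^{L_0-\cc/24}\right)d\nu(s) \in q^m\EE_b.
\]
\end{thm}

\begin{proof}
By Lemma \ref{represent}, $S$ takes values in $\EE = \EE_b$ for some $b$. Since $\theta\oq = \oq(\theta+1/N)$, Lemma \ref{sweep} shows that $\oq\EE$ is a divisible $\C[\theta]$-submodule of $\EE$. It is therefore injective, and $\EE = \EE^0\oplus\oq\EE$ for some $\C[\theta]$-submodule $\EE^0$.

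By iteration, each $f \in \EE$ determines unique elements $f_r \in \EE^0$, $r \in \LL$, with
\[
f - \sum_{r<m}q^rf_r \in q^m\EE \quad\text{for all } m \in \LL.
\]
Uniqueness implies that $(\theta f)_r = (\theta+r)f_r$, and that $(cf)_r = \sum_{r' \leq r}c_{r-r'}f_{r'}$ for $c = \sum_rc_rq^r \in \RR$.

The space $V$ has countable dimension. So Lemma \ref{disintegrate} applies to the $\C[\theta]$-module $E$ generated by all the $S(u)_r$. Put
\[
F^s(u) = \sum_{r\in\LL}q^re_s\left(S(u)_r\right) \in \FF_s.
\]
By the two rules above, every linear relation over $\RR[\theta]$ among the $S(u)$ also holds among the $F^s(u)$. Hence $F^s$ is a formal block, and $F^s = S_{T^s}$ by Proposition \ref{formal}. The integral of its $r^\text{th}$ term is $q^rS(u)_r$, which proves the theorem.
\end{proof}

\section{Differential equations and convergence} \label{converge}

Let $C^{g,h} \subseteq V$ be the span of the following vectors, where $v$ is arbitrary:
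\[
L_{[-2]}v; \qquad u_{([0])}v \text{ and } u_{([-2])}v \text{ for $u$ fixed}; \qquad u_{([-1])}v \text{ for $u$ not fixed}.
\]

\begin{defn} \label{Fdef}
The pair $(g,h)$ satisfies \emph{condition} (F) if there are vectors $e^i \in V_{[k_i]}$, indexed by a countable set $I$, and a finite subset $I_0 \subseteq I$, with the following properties.
\begin{itemize}
\item The $e^i$ span $V$ modulo $C^{g,h}$.
\item The $e^i$ with $i \notin I_0$ are independent in this sense. If polynomials $p_i$, almost all zero, satisfy $\sum_{i\notin I_0}p_i(s)T_0(e^i_0) = 0$ for all $s$ and all $(g,h)$-supertraces $T$ of weight $s$, then all $p_i$ are zero.
\end{itemize}
\end{defn}

If $C^{g,h}$ has finite codimension then (F) holds, with $I = I_0$. The space $C^{g,h}$ contains $u_{([-2])}v = (L_{[-1]}u)_{([-1])}v$ for every $u$. Comparing terms of top weight, we see that it has finite codimension for all $(g,h)$ if $R_V$ is finite over $\C[\om]$.

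\begin{thm} \label{exact}
Suppose $(g,h)$ satisfies {\rm (F)}. There is a finite set $\Sigma \subset \C$ such that every tempered conformal block has the form
\[
S(u,\tau) = \sum_{s\in\Sigma}S_{T^s}(u,\tau) + \int S_{T^s}(u,\tau)\,d\nu'(s) \qquad (u \in V,\ \tau \in \HH).
\]
Here $\nu'$ is a positive measure without atoms on some $\Omega_b$. The supertrace $T^s$ has generalized weight $s$, and has weight $s$ if $s \notin \Sigma$. All $S_{T^s}$ converge on $\HH$, and the integral converges absolutely and locally uniformly.
\end{thm}

\begin{proof}
\emph{Step 1.} We describe conformal blocks as solutions of a module over a ring of differential operators, as is done for $G = 1$ in \cite{SYZ}.

Let $Y = \Gamma(N)\backslash\HH$, a smooth affine curve. As $12$ divides $N$, $\eta^2$ is a modular form of weight $1$ on $\Gamma(N)$. So $\eta^{-4}\theta$ is a nowhere vanishing algebraic vector field on $Y$. Together with the regular functions it generates the ring $D$ of differential operators on $Y$. This ring preserves tempered functions. It is a hereditary Noetherian domain, and every finitely generated $D$-module is the direct sum of its torsion submodule and a projective module \cite[Sections 5.7 and 15.3]{MR}.

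For $u \in V_{[k]}$ substitute $S(u) = \eta^{2k}\tilde u$ in {\bf B1}, {\bf B2} and (\ref{serre}). After division by a power of $\eta$, each equation becomes a relation with coefficients in $D$. Let $H$ be the left $D$-module generated by the symbols $\tilde u$, linear in $u$, subject to these relations. Conformal blocks $S$ are then the same as $D$-linear maps $\tilde S$ from $H$ to the holomorphic functions on $\HH$. Formal blocks likewise give $D$-linear maps to $\FF_s[\oq^{-1}]$.

The same equations express the value of $S$ on each spanning vector of $C^{g,h}$ through its values on vectors of lower weight. By induction on the weight, the $\tilde e^i$ generate $H$. The same induction gives operators $Q_{u,i} \in \RR[\theta]$, almost all zero for each $u$, such that every conformal block satisfies
\begin{equation} \label{reduce}
S(u) = \sum_iQ_{u,i}S(e^i).
\end{equation}

\emph{Step 2.} Let $\mathcal N \subseteq \oplus_{i\in I}D$ be the module of relations among the $\tilde e^i$. We claim that its projection to $\oplus_{i\in I_0}D$ is injective.

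Suppose $\sum_{i\notin I_0}D_i\tilde e^i = 0$, where the $D_i \in D$ are not all zero. Expand
\[
D_i\circ\eta^{-2k_i} = \sum_nq^np_{i,n}(\theta),
\]
and let $n$ be least such that some $p_{i,n} \neq 0$. Apply the relation to the formal block $S_T$, where $T$ has weight $s$. The coefficient of $q^{s+n}$ gives $\sum_ip_{i,n}(s)T_0(e^i_0) = 0$. This contradicts (F), and proves the claim.

As $D$ is Noetherian, $\mathcal N$ is finitely generated. So it involves only the indices in a finite set $I'$, and
\[
H = H_{\rm tor}\oplus H_{\rm proj}\oplus\bigoplus_{i\notin I'}D\tilde e^i.
\]
The first two summands are together generated by the $\tilde e^i$ with $i \in I'$. The first is torsion, the second is projective, and the remaining summands are free.

Let $\pi$ be the projection to $H_{\rm tor}$. Take a finite dual basis of $H_{\rm proj}$, together with the elements $y_i = \tilde e^i$, $i \notin I'$, and their coordinate functions. We obtain $y_j \in H$ and $D$-linear maps $\phi_j : H \to D$, indexed by a countable set $J \supseteq I\setminus I'$, such that
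\begin{equation} \label{dualbasis}
x = \pi(x) + \sum_{j\in J}\phi_j(x)y_j \quad\text{for all } x \in H.
\end{equation}
The sum is finite for each $x$.

\emph{Step 3.} For any holomorphic $f$ on $\HH$ and any constant $\kappa_j$, the formula
\[
B_j[f](u) = \eta^{2k}\,\phi_j(\tilde u)\left(\eta^{-2\kappa_j}f\right), \qquad u \in V_{[k]},
\]
defines a conformal block. For $j \in I\setminus I'$ take $\kappa_j = k_j$, so that $B_j[f](e^i) = \delta_{ij}f$. For each of the finitely many other $j$ we have $B_j[f](e^i) = 0$ unless $i \in I'$. For these $j$ take $\kappa_j$ to be an integer so negative that $B_j[q^s](e^i) \in q^s\RR$ for all $i$ and all $s$.

By (\ref{reduce}), every $B_j[q^s]$ takes values in $q^s\RR$. By Proposition \ref{formal} it is therefore a convergent trace function of weight $s$.

Now let $S$ be tempered, and let $S^0$ be the block corresponding to $\tilde S\circ\pi$. By (\ref{dualbasis}),
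\[
S = S^0 + \sum_jB_j[f_j], \qquad f_j = \eta^{2\kappa_j}\tilde S(y_j).
\]
Each $f_j$ is tempered, and $f_j = S(e^j)$ for all but finitely many $j$. So the $f_j$ have a common type. By Lemmas \ref{represent} and \ref{sweep}, $f_j = \int q^sd\mm_j(s)$, where the $\mm_j$ have no atoms and are $b$-admissible for a common $b$.

Choose a finite positive measure $\nu'$ on $\Omega_b$, without atoms, such that $d\mm_j = \psi_j\,d\nu'$ for all $j$. Each $B_j[\,\cdot\,](u)$ is a differential operator, and so commutes with the integral. Hence
\[
S - S^0 = \int\sum_j\psi_j(s)B_j[q^s]\,d\nu'(s).
\]
On each $u$ the inner sum is finite, uniformly in $s$. So the integrand is a convergent trace function of weight $s$, and the integral converges as claimed.

\emph{Step 4.} It remains to treat $S^0$. Let $\mathcal Z$ be the space of $D$-linear maps from $H_{\rm tor}$ to tempered functions, regarded as conformal blocks by means of $\pi$. It contains $S^0$. The module $H_{\rm tor}$ has finitely many generators, each killed by a nonzero differential operator. So $\mathcal Z$ is finite dimensional.

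The translation $\tau \mapsto \tau+N$ acts on $\mathcal Z$. Let $Z$ be a generalized eigenvector, with eigenvalue $e^{2\pi iNs}$. Each $Z(e^i)$ is a finite sum $q^s\sum_l\tau^lg_l$, where the $g_l$ have period $N$. The $g_l$ are combinations of translates of $q^{-s}Z(e^i)$ with polynomial coefficients. They are therefore tempered, and so are meromorphic at $\oq = 0$.

Since $Z(e^i) = 0$ for $i \notin I'$, we may lower $s$ by an integer so that $Z(e^i) \in q^s\RR[\tau]$ for all $i$. One value of $s$ serves for the whole generalized eigenspace. By (\ref{reduce}), all values of $Z$ lie in $q^s\RR[\tau]$. By Proposition \ref{formal}, $Z$ is a convergent trace function of generalized weight $s$. We take $\Sigma$ to be the set of these $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{tempered}. Let $S$ be $S_M$ or any other tempered conformal block. By Proposition \ref{action}, $S\cdot A$ is a tempered conformal block for $(g',h')$. Theorem \ref{asymptotic} gives (b). Theorem \ref{exact} gives (c), with $\nu$ the sum of $\nu'$ and counting measure on $\Sigma$.

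In (d) the algebra $\zhu_{g'}(V)$ is finite over $\C[\om]$, because its associated graded algebra is a quotient of $R_V$ \cite[Proposition 2.17]{DK}. So Proposition \ref{ordinary}(i) applies to $T^s$ for all $s$ outside a countable set. That set is null for $\nu'$, and we put $T^s = 0$ at those of its points that are not atoms.
\end{proof}

A locally uniformly convergent integral of conformal blocks is a conformal block. So under (F), Theorem \ref{exact} identifies $\II(g,h)$ with the space of tempered conformal blocks, and (\ref{invariance}) follows from Proposition \ref{action}. Under the hypotheses of Theorem \ref{vEthm} the Zhu algebras are finite dimensional and semisimple. Proposition \ref{ordinary}(ii) then shows that $\II(g,h)$ is spanned by the $S_M$.

\section{Examples} \label{examples}

\subsection{Superconformal algebras}

Suppose $V$ is strongly generated by $\om$, finitely many odd vectors, and a $C_2$-cofinite subalgebra. Odd elements of $R_V$ square to zero, so $R_V$ is finite over $\C[\om]$. Hence Theorem \ref{main}(c) applies for every finite group $G$. This covers the Virasoro and $N = 1$ algebras at any central charge, and the unitary small $N = 4$ algebras.

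Let $V$ be the universal $N = 1$ algebra and $G = \{1,\sigma_V\}$. Then $\zhu_{\sigma_V}(V) = \C[\om]$, and $\zhu_1(V) = \C[x]$ with $x$ odd and $x^2 = \om-\cc/24$. For $s \neq 0$ the quotient $\C[x]/(x^2-s)$ is the queer superalgebra $Q_1$. So part (d) applies as well. For the pair $(1,1)$ the integrand is built from the odd traces of a continuous family of {\sf Type II} modules.

\subsection{Singlet algebras}

For $p \geq 2$ the singlet algebra is strongly generated by $\om$ and a vector $w$ of weight $2p-1$, and $w_{(-1)}w$ lies in the Virasoro subalgebra. Its Zhu algebra is $\C[\om,w]/(w^2-f(\om))$ for a nonzero polynomial $f$ \cite{Ad}. So parts (c) and (d) apply with $G = 1$. For $u = \vac$, explicit formulas for the regularized characters are given in \cite{CM}.

\subsection{Algebras of higher rank}

Let $G = 1$. Let $V$ be a Heisenberg algebra of any rank, a universal affine vertex algebra $V^k(\g)$, or a universal principal $W$-algebra $W^k(\g)$, with $\g$ simple and $k$ not critical. The respective Zhu algebras are a polynomial ring, $U(\g)$, and the centre of $U(\g)$. In each case $\gr\zhu(V) = R_V$ \cite{DK}.

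The space $\overline V = V/(V_{(-2)}V + V_{(0)}V)$ is a graded polynomial ring. It is $R_V$ in the first and third cases, and $S(\g)^\g$ in the second. It coincides with the associated graded space of $\zhu(V)/[\zhu(V),\zhu(V)]$. The element $\om$ is nonzero in $\overline V$, so $\overline V$ is a free graded $\C[\om]$-module.

Choose $e^i \in V_{[k_i]}$ whose components of top weight form a basis of this module. The $e^i$ span $V$ modulo $C^{1,1}$, and the products $\om^je^i$ are linearly independent in $\zhu(V)/[\zhu(V),\zhu(V)]$. The characters of the finite dimensional irreducible modules separate the elements of this space. For $U(\g)$ this is because the dominant integral weights are Zariski dense. The corresponding irreducible $V$-modules have finite dimensional graded pieces, by the spanning argument of Section \ref{growth}.

Therefore (F) holds with $I_0$ empty, and Theorem \ref{main}(c) applies. Equation (\ref{boson}) is the simplest instance.

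\begin{thebibliography}{99}

\bibitem{Ad}
Adamovi\'c, D.:
Classification of irreducible modules of certain subalgebras of free boson vertex algebra.
J. Algebra \textbf{270}, 115--132 (2003)

\bibitem{AC}
Alfes, C., Creutzig, T.:
The mock modular data of a family of superalgebras.
\texttt{arXiv:1205.1518}

\bibitem{AK}
Arakawa, T., Kawasetsu, K.:
Quasi-lisse vertex algebras and modular linear differential equations.
In: \emph{Lie Groups, Geometry, and Representation Theory}. Progr. Math. \textbf{326}, Birkh\"auser, 2018

\bibitem{AvEL}
Arakawa, T., Van Ekeren, J., Li, H.:
Modular invariance of characters of quasi-lisse vertex algebras.
\texttt{arXiv:2605.29921}

\bibitem{CM}
Creutzig, T., Milas, A.:
False theta functions and the Verlinde formula.
Adv. Math. \textbf{262}, 520--545 (2014)

\bibitem{CR}
Creutzig, T., Ridout, D.:
Logarithmic conformal field theory: beyond an introduction.
J. Phys. A \textbf{46}, 494006 (2013)

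\bibitem{DK}
De Sole, A., Kac, V.:
Finite vs affine $W$-algebras.
Jpn. J. Math. \textbf{1}, 137--261 (2006)

\bibitem{DLM}
Dong, C., Li, H., Mason, G.:
Modular-invariance of trace functions in orbifold theory and generalized Moonshine.
Comm. Math. Phys. \textbf{214}, 1--56 (2000)

\bibitem{DZ}
Dong, C., Zhao, Z.:
Modularity in orbifold theory for vertex operator superalgebras.
Comm. Math. Phys. \textbf{260}, 227--256 (2005)

\bibitem{ET}
Eguchi, T., Taormina, A.:
On the unitary representations of $N=2$ and $N=4$ superconformal algebras.
Phys. Lett. B \textbf{210}, 125--132 (1988)

\bibitem{Ehr}
Ehrenpreis, L.:
\emph{Fourier Analysis in Several Complex Variables}.
New York: Wiley, 1970

\bibitem{GZ}
Gui, B., Zhang, H.:
How are pseudo-$q$-traces related to (co)ends?
\texttt{arXiv:2508.04532}

\bibitem{Huang}
Huang, Y.-Z.:
Modular invariance of (logarithmic) intertwining operators.
\texttt{arXiv:2305.15152}

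\bibitem{KL}
Karel, M., Li, H.:
Certain generating subspaces for vertex operator algebras.
J. Algebra \textbf{217}, 393--421 (1999)

\bibitem{Li}
Li, H.:
Abelianizing vertex algebras.
Comm. Math. Phys. \textbf{259}, 391--411 (2005)

\bibitem{Liu}
Liu, J.:
Rational vertex operator algebras with $C_1$-cofinite modules.
\texttt{arXiv:2612.33254}

\bibitem{MR}
McConnell, J., Robson, J.:
\emph{Noncommutative Noetherian Rings}.
Grad. Stud. Math. \textbf{30}, Providence: Amer. Math. Soc., 2001

\bibitem{Miy}
Miyamoto, M.:
Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness.
Duke Math. J. \textbf{122}, 51--91 (2004)

\bibitem{SYZ}
Shan, P., Yan, W., Zhu, Y.:
Elliptic coinvariants of quasi-lisse vertex operator algebras.
\texttt{arXiv:2611.36266}

\bibitem{vE}
Van Ekeren, J.:
Modular invariance for twisted modules over a vertex operator superalgebra.
Comm. Math. Phys. \textbf{322}, 333--371 (2013). Numbering as in \texttt{arXiv:1111.0682}

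\bibitem{Zhu}
Zhu, Y.:
Modular invariance of characters of vertex operator algebras.
J. Amer. Math. Soc. \textbf{9}, 237--302 (1996)

\end{thebibliography}
\end{document}
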